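\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hl}{\underline{H}}
\newcommand{\Hu}{\overline{H}}
\allowdisplaybreaks

\title{Minimax rates for rough Hurst functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The It\^o multifractional Brownian motion lets both the Hurst exponent and the volatility of a fractional Brownian motion vary in time. For $\eta$-H\"older parameters, Mies and Wilkens estimate the Hurst function at the standard rate $n^{-\eta/(2\eta+1)}$, and its integral at rate $n^{-1/2}$ provided that $\eta>1/2$. We show that the standard rate is not optimal. For every $\eta>0$, the minimax rate is smaller by the factor $(\log n)^{-\min(1,2\eta)/(2\eta+1)}$. For the integrated exponent, we remove the smoothness restriction and show that the minimax rate is $n^{-\min(1/2,2\eta)}$ up to logarithmic factors, with a functional central limit theorem for all $\eta>1/4$. The minimax rate is exactly $n^{-1/2}$ if and only if $\eta>1/2$.
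\end{abstract}

\section{Introduction}

A fractional Brownian motion (fBm) $B^H$ is a centered Gaussian process with stationary increments which is self-similar of order $H\in(0,1)$. Its paths are equally rough at all times. To model changing roughness, \citet{PL} replaced $H$ by a function of time, which gives the classical multifractional Brownian motion (mBm). We study the variant
\begin{equation}\label{eq:model}
X_t=\int_{-\infty}^t\sigma_s\Big[(t-s)_+^{H_s-\frac12}-(-s)_+^{H_s-\frac12}\Big]\,dB_s,
\end{equation}
driven by a Brownian motion $B$. It is due to \citet{AEH} and is known as It\^o-mBm \citep{LMS}. From the observations $X_{i/n}$, $i=0,\dots,n$, we want to recover $H_u$ and $\HH(u)=\int_0^uH_v\,dv$, when $\sigma$ and $H$ are unknown and H\"older continuous with exponent $\eta$.

For the fBm, \citet{KW} and \citet{IL} estimate $H$ by comparing increments at different lags, and \citet{BF} derive the efficient rates. Local estimators for the classical mBm are studied by \citet{Coe} and \citet{BS}. For smooth Hurst functions and constant volatility, \citet{SH} obtain the minimax rate $(n\log^2n)^{-\eta/(2\eta+1)}$ in that model. For the It\^o-mBm, \citet{AB} prove uniform consistency of a local estimator. To our knowledge, the best available results are those of \citet{MW}. Their Theorem~2 gives the rate $n^{-\eta/(2\eta+1)}$ for $H_u$, and their Theorem~3 is a central limit theorem for $\HH$ at rate $n^{-1/2}$, assuming $\eta>\frac12$. They do not give lower bounds.

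We improve both results on the same parameter classes, and we prove lower bounds. For every $\eta>0$, the minimax rate for $H_u$ turns out to be
\begin{equation}\label{eq:rn}
r_n=n^{-\frac{\eta}{2\eta+1}}(\log n)^{-\frac{\min(1,2\eta)}{2\eta+1}}.
\end{equation}
For $\HH$, one might hope that the condition $\eta>\frac12$ is only technical. We show that it is necessary for the minimax rate $n^{-1/2}$, because a parameter which oscillates in step with the sampling grid can imitate a shift of $H$. Nevertheless, this aliasing effect can be removed at a logarithmic cost. The polynomial rate deteriorates only for $\eta<\frac14$, where it becomes $n^{-2\eta}$. Elbows at smoothness $\frac14$ are familiar from quadratic functionals \citep{BR} and from variance estimation with a rough mean \citep{WBCL}.

Section~\ref{sec:local} treats the local exponent and Section~\ref{sec:int} the integrated exponent. Appendix~\ref{app:A} provides the tools for the lower bounds, and Appendix~\ref{app:B} contains the proofs of the theorems.

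\section{Local nonparametric estimation}\label{sec:local}

Fix $0<\Hl<\Hu<1$, $0<\underline\sigma<\overline\sigma$ and $L>0$, and let $l=\lceil\eta\rceil-1$. The class $\Theta_\eta$ consists of all deterministic functions $\theta=(\sigma,H):(-\infty,1]\to[\underline\sigma,\overline\sigma]\times[\Hl,\Hu]$ whose derivatives of order $1,\dots,l$ are bounded by $L$, and which satisfy $|\theta^{(l)}_s-\theta^{(l)}_t|\le L|s-t|^{\eta-l}$. The constants $c,C>0$ depend only on the class and may change between occurrences. All bounds are asserted for sufficiently large $n$.

We work with the second order increments at lag $k$,
\[
\chi_{i,k}=X_{\frac in}-2X_{\frac{i-k}n}+X_{\frac{i-2k}n},\qquad 2k\le i\le n.
\]
On the time scale of the grid, \eqref{eq:model} becomes
\begin{equation}\label{eq:rescaled}
X_{j/n}=\int e^{\ell(s)/2}\Big[(j-s)_+^{h(s)-\frac12}-(-s)_+^{h(s)-\frac12}\Big]dW_s,
\end{equation}
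where $W_s=\sqrt nB_{s/n}$, $h(s)=H_{s/n}$ and $\ell(s)=\log\sigma_{s/n}^2-2h(s)\log n$. Thus $H$ affects both the size of the increments and their scaling across lags. These two effects are measured by
\[
Y_i=-\frac{\log\chi_{i,1}^2}{2\log n},\qquad Z_i=\frac12\log_2\frac{\chi_{i,2}^2}{\chi_{i,1}^2},\qquad 4\le i\le n.
\]

Let $S_b[Y](u)=\sum_ip_i(u,b)Y_i$ be the local polynomial smoother of degree $l$, with uniform kernel and bandwidth $b$. If $b\to0$ and $nb\to\infty$, then for all $u\in[0,1]$ its weights reproduce polynomials of degree $l$, vanish for $|\frac in-u|>b$, and are bounded by $C/(nb)$ \citep[Prop.~1.12, Lem.~1.3 and 1.5]{Tsy}.

The estimator in Theorem~2 of \citet{MW} is $S_b[Z]$. The variables $Y_i$ are less noisy than the $Z_i$ by a factor $\log n$, but their mean is shifted by a function of the unknown parameters. This shift has H\"older norm $\OO(1/\log n)$, so it can be estimated from $Z_i-Y_i$ on a wider window. We therefore set
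\[
\widehat H_n(u)=S_{b_1}[Y](u)+S_{b_2}[Z-Y](u),\qquad
b_1=\Big(\frac1{n\log^2n}\Big)^{\frac1{2\eta+1}},\quad b_2=\Big(\frac{\log^2n}{n}\Big)^{\frac1{2\eta+1}}.
\]
This localizes an idea of \citet{SH}, who estimate a constant volatility first and then plug it in.

\begin{theorem}\label{thm:local}
For every $\eta>0$, and with $r_n$ as in \eqref{eq:rn},
\[
\sup_{\theta\in\Theta_\eta}\sup_{u\in[0,1]}\|\widehat H_n(u)-H_u\|_{L_2}\le Cr_n.
\]
\end{theorem}

\begin{theorem}\label{thm:locallower}
For every $\eta>0$ and $u\in[0,1]$, every estimator $T$ satisfies
\[
\sup_{\theta\in\Theta_\eta}\E|T-H_u|\ge cr_n.
\]
If $\eta\le\frac12$, this remains true when $\sigma$ is a known constant.
\end{theorem}

\begin{remark}
\citet{MW} explain the logarithmic advantage of \citet{SH} by the constancy of $\sigma$. The theorems show that an unknown and varying volatility does not affect the rate for $\eta\le\frac12$, and removes only part of the advantage for $\eta>\frac12$.
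\end{remark}

\section{Integrated parameter estimation}\label{sec:int}

The average $\frac1n\sum_{i\le nu}Z_i$ has bias $\OO(n^{-(\eta\wedge1)}\log n)$, which is negligible for $\eta>\frac12$. For smaller $\eta$, the difficulty is that the statistic does not weight the times between two grid points equally. At lag $k$, the deviation from uniform weighting has an expansion in the powers $k^{-2H}$ and $k^{-H-1/2-r}$, $r=0,1,\dots$. We cancel a growing number of these terms by Richardson extrapolation across lags. Related bias corrections for long memory parameters are due to \citet{AG}. To keep the weights bounded, we use rounded, quadratically spaced nodes, in the spirit of \citet{LKW}.

Let $R=R_n\to\infty$ be integers with $R=\OO(\log n)$, and put $K=R^{18}$. For $j=1,\dots,R$, define
\[
k_j=\Big\lceil\frac{R^4}{j^2}\Big\rceil,\qquad d_j=\prod_{m\le R,\,m\ne j}\frac{R^{-5}-k_m^{-1}}{k_j^{-1}-k_m^{-1}}.
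\]
For $\beta\in[\Hl,\Hu]$, the weights $w_k(\beta)$ are the coefficients of a Dirichlet polynomial:
\begin{align*}
D_\beta(z)&=\big(R^{-z}-R^{-2\beta}\big)\Big(R^{-5z}-\sum_{j=1}^Rd_j\,(k_j/R^5)^{\beta+\frac12}\,k_j^{-z}\Big),\\
\widehat w_\beta(z)&=\sum_kw_k(\beta)k^{-z}=\frac{2^{-z}-1}{2\log2}\Big(\frac{D_\beta(z)}{D_\beta(0)}\Big)^3.
\end{align*}
They vanish unless $R^6\le k\le2K$.

The role of $\beta$ is played by a pilot estimate of $H$ which, as in \citet{MW}, uses only past data. Split the indices into blocks of length $N=\lceil K\sqrt n\rceil$, and let $t(i)=N\lfloor(i-1)/N\rfloor$. For $i>N$, let $\widetilde H_i$ be the average of the $Z_j$ with $t(i)-N<j\le t(i)$, projected onto $[\Hl,\Hu]$. For $i\le N$, put $\widetilde H_i=\Hl$. Our estimator is
\[
\widehat\HH_n(u)=\frac1n\sum_{i=4K}^{\lfloor nu\rfloor}\sum_kw_k(\widetilde H_i)\log\chi_{i,k}^2.
\]
Its asymptotic variance involves
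\[
\tau^2(H)=\int_\R\Cov(Z^H_0,Z^H_t)\,dt,\qquad Z_t^H=\log_2\Big|\frac{B^H_t-2B^H_{t-2}+B^H_{t-4}}{B^H_t-2B^H_{t-1}+B^H_{t-2}}\Big|.
\]

\begin{theorem}\label{thm:int}
(i) For $\eta\in(0,\frac12]$, and uniformly in $\theta\in\Theta_\eta$,
\[
\E\|\widehat\HH_n-\HH\|_\infty\le C\sqrt{K/n}+C2^{-R}n^{-\eta}\log n+(\log n)^C\big(n^{-2\eta}+n^{-\frac{1+\eta}2}\big).
\]
(ii) Let $R=\lceil\log_2n\rceil$, and $\theta\in\Theta_\eta$ for some $\eta>\frac14$. Then, in $D[0,1]$,
\[
\sqrt{n/K}\,\big(\widehat\HH_n(u)-\HH(u)\big)\Rightarrow B(\Sigma(u)),\qquad\Sigma(u)=\int_0^u\tau^2(H_v)\,dv.
\]
The function $\tau^2$ is continuous and positive, and $\widehat\Sigma(u)=\frac1n\sum_{i\le nu}\tau^2(\widetilde H_i)$ converges to $\Sigma(u)$ uniformly in probability.
\end{theorem}

\begin{remark}
The choice $R=\lceil\log_2n\rceil$ does not require knowledge of $\eta$. By (ii), the CUSUM and goodness-of-fit tests of \citet{MW} keep their asymptotic level for all $\eta>\frac14$, if they are computed from $\widehat\HH_n$ and $\widehat\Sigma$ with the scaling $\sqrt{n/K}$.
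\end{remark}

\subsection{Optimality}

Let $\mathcal R_n=\inf_T\sup_{\theta\in\Theta_\eta}\E\|T-\HH\|_\infty$, where the infimum is over all estimators.

\begin{theorem}\label{thm:intlower}
The minimax risk satisfies
\[
\begin{array}{rcccll}
c\,n^{-1/2}&\le&\mathcal R_n&\le&Cn^{-1/2},&\quad\eta>\frac12,\\[3pt]
n^{-1/2}(\log\log n)^c&\le&\mathcal R_n&\le&Cn^{-1/2}(\log\log n)^9,&\quad\eta=\frac12,\\[3pt]
n^{-1/2}(\log n)^c&\le&\mathcal R_n&\le&n^{-1/2}(\log n)^C,&\quad\frac14\le\eta<\frac12,\\[3pt]
c\,(n\log n)^{-2\eta}&\le&\mathcal R_n&\le&n^{-2\eta}(\log n)^C,&\quad0<\eta<\frac14.
\end{array}
\]
All lower bounds already hold for estimating the number $\HH(1)$.
\end{theorem}

\begin{remark}
The lower bound in the third line uses only constant Hurst functions. A rough volatility alone therefore rules out the parametric rate, even for a scalar Hurst parameter.
\end{remark}

\section{Discussion}

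For the local exponent, the rate is now known up to constants at every smoothness. For the integrated exponent, we have found the polynomial rate at every smoothness, and the exact range in which the parametric rate is attainable. We have not determined the powers of the logarithms for $\eta\le\frac12$.

The lags in $\widehat\HH_n$ were chosen to keep the proof short, and they are far too large for realistic sample sizes. A practical version would need numerically optimized weights. It also remains open how to choose $b_1$ and $b_2$ adaptively, and whether the upper bounds extend to random parameters.

\appendix
\section{Comparison of Gaussian laws}\label{app:A}

Our lower bounds use Le Cam's two-point method \citep[Ch.~2]{Tsy}. If the laws of the data satisfy $\TV(P_\theta,P_{\theta'})\le\frac12$, and a real functional differs by $r$ between $\theta$ and $\theta'$, then every estimator has mean absolute error at least $r/8$ under one of the two.

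Fix $\sigma_0\in(\underline\sigma,\overline\sigma)$ and $H_0\in(\Hl,\Hu)\setminus\{\frac12\}$. Put $\alpha=H_0-\frac12$ and $\ell_0=\log\sigma_0^2-2H_0\log n$, and fix $\delta>0$ with $4\delta<\min(2|\alpha|,1-2|\alpha|)$. Since $X_0=0$, the law $P_\theta$ is determined by the quadratic form
\[
Q_\theta(a)=e^{-\ell_0}\Var\Big(\sum_{j=0}^na_jX_{j/n}\Big)=\int e^{\ell(s)-\ell_0}\kappa_a(s,h(s))^2\,ds,\qquad\kappa_a(s,z)=\sum_ja_j(j-s)_+^{z-\frac12},
\]
on $\{a\in\R^{n+1}:\sum_ja_j=0\}$. We write $P_0$ and $Q_0$ for the constant parameter $(\sigma_0,H_0)$. If $d$ is the Frobenius norm of $Q_{\theta'}-Q_\theta$ in a $Q_\theta$-orthonormal basis, then
\begin{equation}\label{eq:TV}
\TV(P_\theta,P_{\theta'})\le2d.
\end{equation}
Indeed, if $d\le\frac12$ and $t_j$ are the eigenvalues, the Kullback--Leibler divergence equals $\frac12\sum_j(t_j-\log(1+t_j))\le d^2/2$, and Pinsker's inequality applies.

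For $0<|\lambda|\le\pi$, $\re x>0$ and $0<\re z<1$, define the Abel sum
\[
\Phi(\lambda,x,z)=\sum_{j\ge0}(j+x)^{z-\frac12}e^{-\ii j\lambda}.
\]
Bound the terms $j<\lceil1/|\lambda|\rceil$ directly, and sum the rest by parts twice. This shows that $\Phi$ is holomorphic in $(x,z)$, and that for $|z-H_0|\le\delta$,
\begin{equation}\label{eq:Phi}
|\Phi(\lambda,x,z)|^2\le C\big(1+|x|^{2\re z-1}\big)|\lambda|^{-2\re z-1}.
\end{equation}
For $|x|\le2$, the bracket is at most $C\omega(x)$, where $\omega(x)=1+|x|^{2H_0-2\delta-1}$ is integrable on $(0,1)$.

Let $\hat a(\lambda)=\sum_ja_je^{\ii j\lambda}$. For $m\in\Z$ and $x\in(0,1)$,
\begin{equation}\label{eq:kappa}
\kappa_a(m-x,z)=\frac1{2\pi}\int_{-\pi}^\pi\hat a(\lambda)\Phi(\lambda,x,z)e^{-\ii m\lambda}\,d\lambda.
\end{equation}
This is the convolution theorem in $\ell^2$, after one summation by parts using $\sum_ja_j=0$. If $\ell$ and $h$ are $1$-periodic, Parseval's identity now gives
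\begin{equation}\label{eq:spec}
Q_\theta(a)=\frac1{2\pi}\int_{-\pi}^\pi|\hat a|^2f_\theta\,d\lambda,\qquad f_\theta(\lambda)=\int_0^1e^{\ell(-x)-\ell_0}|\Phi(\lambda,x,h(-x))|^2\,dx.
\end{equation}
For $(\ell,h)\equiv(\ell_0,H)$, the function $f_\theta$ is the usual spectral density of the sampled fBm,
\[
F_H(\lambda)=\Gamma(H+\tfrac12)^2\sum_{m\in\Z}|\lambda+2\pi m|^{-2H-1}\asymp|\lambda|^{-2H-1}.
\]
We compare densities in the norm $\|f\|_*=\sup_\lambda|\lambda|^{2H_0+1+2\delta}|f(\lambda)|$.

\begin{lemma}\label{lem:bump}
Suppose that $|\ell-\ell_0|+|h-H_0|$ is bounded by $\epsilon\le\delta/2$, and vanishes outside an interval of length $M\ge1$. Then $\TV(P_\theta,P_0)\le C\epsilon\sqrt M$.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, the Cauchy--Schwarz inequality and \eqref{eq:Phi},
\[
|\kappa_a(m-x,z)|^2\le Q_0(a)\int_{-\pi}^\pi\frac{|\Phi(\lambda,x,z)|^2}{F_{H_0}(\lambda)}\,d\lambda\le C\omega(x)Q_0(a),\qquad|z-H_0|\le\delta.
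\]
Put $Da(s)=e^{(\ell(s)-\ell_0)/2}\kappa_a(s,h(s))-\kappa_a(s,H_0)$. Cauchy's estimate in $z$ gives $|Da(m-x)|^2\le C\epsilon^2\omega(x)Q_0(a)$, and $Da$ vanishes outside the interval. Hence, for a $Q_0$-orthonormal basis $(e_j)$,
\[
\|D\|_{HS}^2=\int\sum_j|De_j(s)|^2\,ds=\int\sup_{Q_0(a)=1}|Da(s)|^2\,ds\le C\epsilon^2M.
\]
The map $Ia=\kappa_a(\cdot,H_0)$ is an isometry into $L^2(\R)$, and $Q_\theta-Q_0$ is represented by $I^*D+D^*I+D^*D$. Thus $d\le2\|D\|_{HS}+\|D\|_{HS}^2$. The claim follows from \eqref{eq:TV} and $\TV\le1$.
\end{proof}

\begin{lemma}\label{lem:spec}
If $\theta$ and $\theta'$ are periodic as in \eqref{eq:spec}, and $f_\theta\ge cF_{H_0}$, then $\TV(P_\theta,P_{\theta'})\le C\sqrt n\,\|f_{\theta'}-f_\theta\|_*$.
\end{lemma}

\begin{proof}
Write $\hat a=(1-e^{\ii\lambda})q$. The polynomial $q$ is reproduced by convolution with $E_n(\lambda)=\frac1{2\pi}\sum_{j=0}^{n-1}e^{\ii j\lambda}$, and $Q_\theta(a)\ge c\int|q(\mu)|^2|\mu|^{-2\alpha}d\mu$. By the Cauchy--Schwarz inequality, a $Q_\theta$-orthonormal basis $(e_j)$ therefore satisfies
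\[
\sum_j|\hat e_j(\lambda)|^2\le2\sup_{Q_\theta(a)=1}|\hat a(\lambda)|^2\le C\lambda^2\int_{-\pi}^\pi|E_n(\lambda-\mu)|^2|\mu|^{2\alpha}\,d\mu.
\]
Bessel's inequality, applied to each row of the matrix of $Q_{\theta'}-Q_\theta$, gives
\[
d^2\le\int\sum_j|\hat e_j|^2\,\frac{(f_{\theta'}-f_\theta)^2}{f_\theta}\,d\lambda\le C\|f_{\theta'}-f_\theta\|_*^2\iint|E_n(\lambda-\mu)|^2|\mu|^{2\alpha}|\lambda|^{-2\alpha-4\delta}\,d\mu\,d\lambda.
\]
By the choice of $\delta$, one of the two powers is bounded and the other is integrable. As $\int|E_n|^2\le n$, the double integral is $\OO(n)$.
\end{proof}

The next lemma shows that a periodic volatility can imitate a change of $H$. Put $u_x(\lambda)=\Phi(\lambda,x,H_0)\Phi(-\lambda,x,H_0)$ and $\dot F=\partial_HF_H|_{H=H_0}$.

\begin{lemma}\label{lem:mimic}
For every sufficiently large integer $J$, there is a smooth, real, $1$-periodic function $p$ such that
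\[
\|p\|_\infty+\|p'\|_\infty\le e^{J^4},\qquad\Big\|\dot F-\int_0^1p(x)u_x\,dx\Big\|_*\le CJ^{-\delta}.
\]
\end{lemma}

\begin{proof}
\underline{Step (i):} We represent $\dot F$ by the functions $u_y$, $y>0$. The recursion $\Phi(\lambda,y,H_0)=y^\alpha+e^{-\ii\lambda}\Phi(\lambda,y+1,H_0)$ yields
\[
u_y-u_{y+1}=y^\alpha\sum_{j\in\Z}(|j|+y)^\alpha e^{\ii j\lambda}=\frac{y^\alpha}{\Gamma(-\alpha)}\int_0^\infty t^{-\alpha-1}e^{-ty}P(t)\,dt,
\]
where $P(t)=\sum_je^{-t|j|+\ii j\lambda}=\sum_m2t/(t^2+\lambda_m^2)$ and $\lambda_m=\lambda+2\pi m$. The second equality is the Gamma integral if $\alpha<0$. It extends analytically to $\alpha<\frac12$, because $P(t)=\OO(t)$ as $t\to0$ for fixed $\lambda\neq0$. Forming the combination $2P(t)-P(2t)$, we find
\begin{align*}
v_y&:=2(u_y-u_{y+1})-4^\alpha(u_{y/2}-u_{y/2+1})\\
&=\frac{y^\alpha}{\Gamma(-\alpha)}\sum_m\int_0^\infty\frac{12\,t^{2-\alpha}e^{-ty}}{(t^2+\lambda_m^2)(4t^2+\lambda_m^2)}\,dt.
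\end{align*}
In particular, $v_y$ has constant sign. Multiply by $y^{2z}$, integrate over $y$, and substitute $t=|\lambda_m|t'$. This gives
\[
F_{H_0+z}=A(z)\int_0^\infty y^{2z}v_y\,dy,\qquad-\delta\le z\le\delta,
\]
with a smooth nonvanishing function $A$ which does not depend on $\lambda$. Hence $\dot F=\int_0^\infty(A'(0)+2A(0)\log y)v_y\,dy$.

Outside $[1/J,J]$, we have $1+|\log y|\le CJ^{-\delta}(y^{2\delta}+y^{-2\delta})$. That part of the integral is thus at most $CJ^{-\delta}(F_{H_0+\delta}+F_{H_0-\delta})$ in modulus. We conclude that $\|\dot F-\int u_y\,\nu(dy)\|_*\le CJ^{-\delta}$ for a signed measure $\nu$ on $[\frac1{2J},2J]$ of total variation at most $J^2$.

\underline{Step (ii):} We move $\nu$ into $(0,1)$. The function $y(\zeta)=\frac{1+\zeta}{2(1-\zeta)}$ maps the unit disc onto the right half-plane. With $\rho=1/(10J)$, the support of $\nu$ corresponds to points $|\zeta|\le1-4\rho$. On the circle $|\zeta|=1-\rho$, \eqref{eq:Phi} gives $\|u_{y(\zeta)}\|_*\le CJ$. Interpolate $\zeta\mapsto u_{y(\zeta)}$ at $J^2$ equispaced nodes in $[-\rho,\rho]$. By Hermite's contour formula, the error for $|\zeta|\le1-4\rho$ has norm at most
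\[
CJ^2\Big(\frac{1-3\rho}{1-2\rho}\Big)^{J^2}\le CJ^2e^{-J/10}.
\]
The Lagrange basis polynomials are bounded by $(10J^3)^{J^2}$ on the disc. Up to an error $\OO(J^4e^{-J/10})$, we may therefore replace $\nu$ by point masses in $[\frac14,\frac34]$ of total variation at most $e^{J^3}$.

Finally, replace each point mass by a smooth bump of width $e^{-2J^3}$. By Cauchy's estimate, $x\mapsto u_x$ is Lipschitz on $[\frac18,\frac78]$ in $\|\cdot\|_*$, so this costs $\OO(e^{-J^3})$. The resulting density $p$ has $C^1$ norm $\OO(e^{5J^3})$.
\end{proof}

\section{Proofs}\label{app:B}

\subsection{Preliminaries}

Let $g_k(v,H)=v_+^{H-1/2}-2(v-k)_+^{H-1/2}+(v-2k)_+^{H-1/2}=k^{H-1/2}g_1(v/k,H)$. The function $V(H)=\int_0^\infty g_1(v,H)^2dv$ is smooth and positive on $(0,1)$. There is an envelope $\bar g\in L^2(0,\infty)$, equal to $Cv^{-3/2}$ for $v\ge3$, such that $|\partial_H^jg_1(v,H)|\le\bar g(v)$ for $j\le2$ and $H\in[\Hl,\Hu]$. Put $\bar g_k(v)=k^{-1/2}\bar g(v/k)$, $\vartheta=(\ell,h)$, and
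\[
\pi_k(v,H)=\frac{\big(g_k(v,H)^2,\ \partial_H[g_k(v,H)^2]\big)}{k^{2H}V(H)}.
\]
Then $|\pi_k|+|\partial_H\pi_k|\le C\log(2k)\,\bar g_k^2$. By \eqref{eq:rescaled},
\[
\chi_{i,k}=e^{\ell(i)/2}k^{h(i)}\int_{-\infty}^if_{i,k}(i-s)\,dW_s,\qquad f_{i,k}(v)=e^{\frac{\ell(i-v)-\ell(i)}2}k^{-h(i)}g_k(v,h(i-v)).
\]
The first order part of the next lemma corresponds to Lemma~1 of \citet{MW}.

\begin{lemma}\label{lem:mean}
Let $k\le n^{1/4}$ and $\Delta_k=(k/n)^{\eta\wedge1}\log n$. Then $|f_{i,k}|\le C\bar g_k$, and for an absolute constant $\gamma$,
\[
\E\log\chi_{i,k}^2=\gamma+\ell(i)+2h(i)\log k+\log V(h(i))+\varepsilon_{i,k},\qquad|\varepsilon_{i,k}|\le C\Delta_k.
\]
If $\eta\le\frac12$, then moreover $\varepsilon_{i,k}=\int_0^\infty(\vartheta(i-v)-\vartheta(i))\cdot\pi_k(v,h(i))\,dv+\OO(\Delta_k^2)$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. By Gaussianity, the formula holds with $\varepsilon_{i,k}=\log(\int f_{i,k}^2/V(h(i)))$. Write
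\[
f_{i,k}(v)^2=e^sk^{-1}g_1(v/k,h(i)+t)^2,
\]
where $t=h(i-v)-h(i)$ and $s=\ell(i-v)-\ell(i)+2t\log k$. Let $v_n=n^{1-(1-\Hu)/4}$.

For $v\le v_n$, we have $|s|+|t|\le C(v/k)^\eta\Delta_k=o(1)$, so that $|f_{i,k}|\le C\bar g_k$. The Taylor remainder of order $m\in\{1,2\}$ in $(s,t)$ is at most $C\Delta_k^m(v/k)^{m\eta}\bar g_k(v)^2$. Its integral is $\OO(\Delta_k^m)$ if $m\eta\le1$.

For $v>v_n$, we have
\[
|f_{i,k}(v)|\le Ck^{-1/2}(v/k)^{-5/2}(v/n)^{h(i-v)}(n/k)^{h(i)}.
\]
The product of the last two factors is at most $v/k$. This is clear for $v\ge n$, and otherwise follows from $(n/k)^{\Hu}\le v_n/k$. So again $|f_{i,k}|\le C\bar g_k$. On this range, $f_{i,k}^2$ and its Taylor polynomials of degree at most one are $\OO(\bar g_k^2\log n)$. Their integrals are $\OO(\log n/n)=\OO(\Delta_k^m)$. Expanding the logarithm completes the proof.
\end{proof}

For jointly Gaussian centered variables with correlation $\varrho$, the covariance of their log-squares is a function $\Psi(\varrho)$. As $\log x^2$ is even, the Hermite expansion shows that $\Psi(\varrho)=\sum_{j\ge1}\psi_j\varrho^{2j}$, with $\psi_j\ge0$ summable and $\psi_1>0$. In particular, $\Psi$ is continuous and $\Psi(\varrho)\le C\varrho^2$.

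Let $\xi_{i,k}=\log\chi_{i,k}^2-\E\log\chi_{i,k}^2$, and let $\F_t$ be generated by the increments of $W$ up to time $t$. For lags $k/2\le k'\le2k$ not exceeding $n^{1/4}$, and $t\le i$, Lemma~\ref{lem:mean} yields
\begin{equation}\label{eq:dep}
|\Cov(\xi_{i,k},\xi_{j,k'})|\le C\Big(1+\frac{|i-j|}k\Big)^{-3},\qquad\|\E(\xi_{i,k}|\F_t)\|_{L_2}\le C\Big(1+\frac{i-t}k\Big)^{-2}.
\end{equation}
For the first bound, the envelopes give $|\varrho|\le C(1+|i-j|/k)^{-3/2}$. For the second, the squared norm equals $\Psi(\varrho)$, where $\varrho\le C\int_{i-t}^\infty\bar g_k^2$ is the correlation of $\chi_{i,k}$ with an $\F_t$-conditionally independent copy.

We also need a version of the maximal inequality of \citet{McL}.

\begin{lemma}\label{lem:max}
Let $k\le N\le n$ be integers, and $t(i)=N\lfloor(i-1)/N\rfloor$. Suppose that $\zeta_i$ is $\F_i$-measurable, satisfies the second bound in \eqref{eq:dep}, and has $\|\zeta_i\|_{L_2}\le\epsilon$. If $a_i$ is $\F_{t(i)}$-measurable and $|a_i|\le1$, then
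\[
\E\max_{j\le n}\Big|\sum_{i\le j}a_i\zeta_i\Big|\le C\big(\sqrt{\epsilon nk}+kn/N\big).
\]
\end{lemma}

\begin{proof}
Write $\zeta_i=\E(\zeta_i|\F_{t(i)})+\sum_{m\ge0}\zeta_{i,m}$, where
\[
\zeta_{i,m}=\E(\zeta_i|\F_{(i-mk)\vee t(i)})-\E(\zeta_i|\F_{(i-mk-k)\vee t(i)}).
\]
The norms of the first terms sum to $\OO(k)$ in each block. For fixed $m$, and $i$ in a fixed residue class modulo $k$, the $a_i\zeta_{i,m}$ are martingale differences with norm at most $C\min(\epsilon,(1+m)^{-2})$. Apply Doob's inequality, and sum over the $k$ classes and over $m$.
\end{proof}

\subsection{Local nonparametric estimation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The function $G_t=\log\sigma_t+\frac12(\gamma+\log V(H_t))$ has bounded H\"older norm of order $\eta$. By Lemma~\ref{lem:mean}, up to errors $\OO(\Delta_1)=o(r_n)$,
\[
\E Y_i=H_{i/n}-\frac{G_{i/n}}{\log n},\qquad\E(Z_i-Y_i)=\frac{G_{i/n}}{\log n}.
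\]
Since the smoothers reproduce polynomials, the bias is $\OO(b_1^\eta+b_2^\eta/\log n+\Delta_1)$. By \eqref{eq:dep}, the standard deviation is $\OO((nb_1)^{-1/2}/\log n+(nb_2)^{-1/2})$. Now
\[
\frac{1}{\sqrt{nb_1}\log n}=b_1^\eta,\qquad\frac1{\sqrt{nb_2}}=\frac{b_2^\eta}{\log n},
\]
and the larger of these two numbers is $r_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locallower}]
Let $\varphi$ be smooth and supported in $[-1,1]$, with $\varphi(0)=1$. We compare $(\sigma_0,H_0)$ with each of the parameters
\begin{align*}
H_t&=H_0+c_0b_1^\eta\,\varphi\big(\tfrac{t-u}{b_1}\big),&\sigma_t&=\sigma_0,\\
H_t&=H_0+c_0\frac{b_2^\eta}{\log n}\,\varphi\big(\tfrac{t-u}{b_2}\big),&\sigma_t&=\sigma_0\exp\Big(c_0b_2^\eta\,\varphi\big(\tfrac{t-u}{b_2}\big)\Big).
\end{align*}
Both belong to $\Theta_\eta$ for small $c_0>0$. For the first, Lemma~\ref{lem:bump} gives $\TV\le Cc_0b_1^\eta\sqrt{nb_1}\log n=Cc_0$. For the second, $\ell\equiv\ell_0$, so that $\TV\le Cc_0b_2^\eta\sqrt{nb_2}/\log n=Cc_0$. For small $c_0$, the risk is thus at least $c\max(b_1^\eta,b_2^\eta/\log n)=cr_n$. If $\eta\le\frac12$, the first parameter attains the maximum.
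\end{proof}

\subsection{Integrated parameter estimation}

\begin{lemma}\label{lem:weights}
The weights satisfy $\sum_kw_k(\beta)=0$ and $2\sum_kw_k(\beta)\log k=1$. The function $\widehat w_\beta$ has zeros of order at least three at $2\beta$, and at $\beta+\frac12+r$ for $r=0,\dots,R-1$. Moreover, with $w^0_k=(\mathbf 1_{k=2K}-\mathbf 1_{k=K})/(2\log2)$,
\begin{equation}\label{eq:w0}
\sum_k\sup_\beta|w_k(\beta)-w_k^0|\to0.
\end{equation}
\end{lemma}

\begin{proof}
The two identities state that $\widehat w_\beta(0)=0$ and $\widehat w_\beta'(0)=-\frac12$. Lagrange interpolation gives $\sum_jd_jk_j^{-r}=R^{-5r}$ for $0\le r<R$, so $D_\beta$ vanishes at the stated points.

The numbers $R^4/j^2$ are at least $R^2$, and they are at least $2R$ apart. Rounding them changes each factor in the first product below by a factor $1+\OO(1/R)$. Hence
\[
|d_j|\le\prod_{m\ne j}\frac{k_j}{|k_m-k_j|}\le C\prod_{m\ne j}\frac{m^2}{|m^2-j^2|}=\frac{2C\,(R!)^2}{(R-j)!\,(R+j)!}\le2C.
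\]
It follows that $\sum_j|d_j|(k_j/R^5)^{\Hl+1/2}\le C\sum_j(Rj^2)^{-\Hl-1/2}\to0$. Thus $D_\beta(z)-R^{-6z}$ tends to zero in the coefficient norm of \eqref{eq:w0}, and $D_\beta(0)\to1$ uniformly. This norm is submultiplicative, which gives \eqref{eq:w0}.
\end{proof}

The next lemma shows that the weights remove the aliasing. Its proof is a quantitative Euler--Maclaurin expansion for algebraic singularities, cf.\ \citet{Nav}.

\begin{lemma}\label{lem:alias}
Let $\Pi_\beta=\sum_kw_k(\beta)\pi_k$. For all $\beta,H\in[\Hl,\Hu]$,
\[
\int_0^1\Big|\sum_{j\ge0}\Pi_\beta(j+x,H)-(0,1)\Big|\,dx\le C(\log K)^3|H-\beta|^2+C2^{-R}.
\]
\end{lemma}

\begin{proof}
Let $z$ range over a complex neighborhood of $[\Hl,\Hu]$ whose closure lies in $\{|z-\frac12|<\frac12\}$. Put $P_k(x,z)=k^{-2z}\sum_{j\ge0}g_k(j+x,z)^2$ for $x\in(0,1)$. Its $m$-th Fourier coefficient is $\int_0^\infty g_1(v,z)^2e^{-\ii\mu v}dv$, where $\mu=2\pi mk$. For $m=0$, this is $V(z)$.

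For $m>0$, insert a factor $e^{-\epsilon v}$, expand the square, and shift each term by an integer so that its support starts at zero. Rotate the contour to the negative imaginary axis, and let $\epsilon\to0$. As $e^{\ii\mu}=1$, the coefficient equals
\[
6\,\Gamma(2z)(\ii\mu)^{-2z}+\int_0^{-\ii\infty}v^{z-\frac12}q(v)e^{-\ii\mu v}\,dv,\qquad q(v)=2(2+v)^{z-\frac12}-8(1+v)^{z-\frac12}.
\]
For $m<0$, rotate in the other direction. The Taylor coefficients $q_r(z)$ of $q$ are uniformly bounded, and so is $q^{(R)}/R!$ on the imaginary axis. The integral is therefore
\[
\sum_{r<R}q_r(z)\Gamma(z+\tfrac12+r)(\ii\mu)^{-z-\frac12-r}+\OO\big((R+1)!\,|\mu|^{-\re z-\frac12-R}\big).
\]
The sequence $|m|^{-\re z-1/2}$ is square summable. By Hurwitz's formula, the numbers $\Gamma(2z)(2\pi\ii m)^{-2z}$ are the Fourier coefficients of the zeta function $\zeta(1-2z,x)$, which has mean zero and equals $x^{2z-1}+\OO(1)$. Hence
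\[
P_k(\cdot,z)-V(z)=k^{-2z}e_*+\sum_{r<R}k^{-z-\frac12-r}e_r+\rho_k,
\]
where $e_*,e_r,\rho_k$ are holomorphic in $z$ with values in $L^1(0,1)$. Their norms are at most $C$, $Cr!$ and $CR!\,k^{-R}$, respectively. By Cauchy's estimate, their $z$-derivatives on $[\Hl,\Hu]$ obey the same bounds.

Now consider
\begin{align*}
U(z)&=\sum_kw_k(\beta)k^{2(z-H)}\big(P_k(\cdot,z)-V(z)\big)\\
&=\widehat w_\beta(2H)\,e_*+\sum_{r<R}\widehat w_\beta(2H-z+\tfrac12+r)\,e_r+\sum_kw_k(\beta)k^{2(z-H)}\rho_k.
\end{align*}
By the two identities of Lemma~\ref{lem:weights}, the vector in the claim equals $(U(H),U'(H))/V(H)$. All lags lie in $[R^6,2K]$, so $|\widehat w_\beta'''(t)|\le C(\log K)^3R^{-6t}$ for $t\ge0$. Taylor's formula at the triple zeros now yields
\[
\|U(H)\|_1+\|U'(H)\|_1\le C(\log K)^3|H-\beta|^2\sum_{r<R}r!\,R^{-6r}+CR!\,R^{-6R}\log K.
\]
The sum is bounded, and the last term is $\OO(2^{-R})$.
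\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
The classes are nested up to a change of $L$, so we may assume $\eta\le\frac12$ in both parts. We write $\Lambda$ for a generic factor $(\log n)^C$. Decompose
\[
n\widehat\HH_n(u)=\sum_im_i+\sum_i\sum_kw_k(\widetilde H_i)\xi_{i,k},\qquad m_i=\sum_kw_k(\widetilde H_i)\,\E\log\chi_{i,k}^2.
\]
For $i>N$, Lemma~\ref{lem:mean} and \eqref{eq:dep} give
\begin{equation}\label{eq:pilot}
\E|\widetilde H_i-h(i)|^2\le C\big(N^{-1}+(N/n)^{2\eta}+\Delta_1^2\big)\le\Lambda n^{-\eta}.
\end{equation}

\underline{Step (i): The bias.} Let $\{v\}$ denote the fractional part of $v$. In Lemma~\ref{lem:mean}, split $\vartheta(i-v)-\vartheta(i)$ at $\vartheta(i-\{v\})$. Lemmas~\ref{lem:weights} and~\ref{lem:alias} then yield
\[
m_i=\int_{i-1}^ih(s)\,ds+T_i+\OO\Big(\Lambda n^{-2\eta}+\Lambda n^{-\eta}|\widetilde H_i-h(i)|^2+2^{-R}n^{-\eta}\log n\Big),
\]
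where
\[
T_i=\int_0^\infty\big(\vartheta(i-v)-\vartheta(i-\{v\})\big)\cdot\Pi_{\widetilde H_i}(v,h(i))\,dv.
\]
By \eqref{eq:pilot}, the error terms with $i>N$ are covered by the claimed bound. Those of the first block contribute $\Lambda n^{-1/2-\eta}$ to $\widehat\HH_n$, and the omitted indices $i<4K$ contribute $\OO(K/n)$.

The $T_i$ almost telescope, as we show by the argument of \citet{You}. Suppose that $|A_i|\le1$, and that $|A_i-A_j|$ and $|G_i-G_j|$ are at most $(|i-j|/n)^\eta$. Then, for integers $0\le t-s\le N$,
\begin{equation}\label{eq:young}
\Big|\sum_{s<i\le t}A_i\cdot(G_i-G_{i-1})\Big|\le(N/n)^\eta+CNn^{-2\eta}\log n.
\end{equation}
To see this, start from $A_t\cdot(G_t-G_s)$ and bisect repeatedly. Splitting an interval of length $m$ changes the Riemann sum by at most $(m/n)^{2\eta}\le mn^{-2\eta}$, and there are $\OO(\log n)$ rounds.

For fixed $v$, the difference in $T_i$ is a sum of $\lfloor v\rfloor$ terms $G_i-G_{i-1}$, with $G_i=-\vartheta(i-j-\{v\})$ and $0\le j<\lfloor v\rfloor$. Within a block, $\widetilde H_i$ is constant. Hence \eqref{eq:young} applies to $A_i=\Pi_{\widetilde H_i}(v,h(i))$, with the additional factor $\Lambda\sum_k|w_k(\widetilde H_i)|\bar g_k(v)^2$. Since $\int v\bar g_k(v)^2dv\le CK$, summing over the blocks gives
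\[
\frac1n\max_j\Big|\sum_{i\le j}T_i\Big|\le\Lambda\big(N^{\eta-1}n^{-\eta}+n^{-2\eta}\big)\le\Lambda\big(n^{-\frac{1+\eta}2}+n^{-2\eta}\big).
\]

\underline{Step (ii): The stochastic term.} The pilot $\widetilde H_i$ is $\F_{t(i)}$-measurable. Apply Lemma~\ref{lem:max} to each lag, and use \eqref{eq:w0}. The maximal partial sum of $\sum_kw_k(\widetilde H_i)\xi_{i,k}$ then has expectation $\OO(\sqrt{nK})$, which proves part (i). By the same argument, replacing $w_k(\widetilde H_i)$ by $w_k^0$ causes an error $o(\sqrt{nK})$.

\underline{Step (iii): The limit.} Under the conditions of part (ii), the bias is $o(n^{-1/2})$. For $k\in\{K,2K\}$, let $\xi'_{i,k}$ be the centered log-square of $\int_{i-RK}^ig_k(i-s,h(i))\,dW_s$. After division by $k^{h(i)}$, its kernel differs from $f_{i,k}$ by $\OO(\Lambda n^{-\eta}+1/R)$ in $L^2$. Hence $\|\xi_{i,k}-\xi'_{i,k}\|_{L_2}\to0$ uniformly, and the $\xi'_{i,k}$ also satisfy \eqref{eq:dep}. By Lemma~\ref{lem:max}, it suffices to study the partial sums of $\zeta_i=(\xi'_{i,2K}-\xi'_{i,K})/(2\log2)$.

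Delete the first $RK$ indices of each block. This costs $\OO(R\sqrt n)=o(\sqrt{nK})$ in $L_1$, and makes the blocks independent. The $\zeta_i$ have bounded fourth moments, and are independent within each residue class modulo $RK$. The maximal partial sum $M_b$ in block $b$ thus satisfies $\|M_b\|_{L_4}\le C\sqrt{NRK}$, and
\[
(nK)^{-2}\sum_b\E M_b^4\le CNR^2/n\to0.
\]
This gives Lyapunov's condition, and shows that incomplete blocks are negligible.

The covariance $\Cov(Z_0^H,Z_t^H)$ is continuous in $(H,t)$, and bounded by $C(1+|t|)^{-3}$. By the continuity of $\Psi$, we have $\Cov(\zeta_i,\zeta_j)=\Cov(Z_0^{h(i)},Z^{h(i)}_{(j-i)/K})+o(1)$, uniformly for bounded $|i-j|/K$. Together with \eqref{eq:dep}, this shows that a full block containing $i$ has variance $NK(\tau^2(h(i))+o(1))$. The invariance principle for independent arrays yields the weak limit.

Dominated convergence shows that $\tau^2$ is continuous, so $\widehat\Sigma$ is uniformly consistent by \eqref{eq:pilot}. Each Hermite order makes a nonnegative contribution to $\tau^2$. By Plancherel's theorem, order two contributes a positive multiple of $\int(s_1-s_2)^2$, where $s_1\ne s_2$ are the normalized spectral densities of the second order increments of $B^H$ at lags one and two. Hence $\tau^2>0$.
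\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intlower}]
\underline{Step (i): Upper bounds.} For $\eta>\frac12$, use $\frac1n\sum_{4\le i\le nu}Z_i$, and apply Lemma~\ref{lem:mean} and Lemma~\ref{lem:max} with $N=n$. Otherwise, use Theorem~\ref{thm:int}(i), with $R=\lceil\log_2\log n\rceil$ if $\eta=\frac12$, and $R=\lceil\log_2n\rceil$ if $\eta<\frac12$.

\underline{Step (ii): The first three lower bounds.} For $0<r\le n^{-1/3}$, let $\theta$ be the constant parameter $(\sigma_0n^r,H_0+r)\in\Theta_\eta$. Then $f_\theta=F_{H_0+r}\ge cF_{H_0}$, and $\|f_\theta-F_{H_0}-r\dot F\|_*\le Cr^2$. For $\eta>\frac12$, take $r=c_0/\sqrt n$ with $c_0$ small, and compare $\theta$ with $(\sigma_0,H_0)$ by Lemma~\ref{lem:spec}.

For $\eta<\frac12$, take $J=\lfloor(\log n)^{1/5}\rfloor$ and $r=c_0J^\delta/\sqrt n$. With $p$ from Lemma~\ref{lem:mimic}, define $\theta'$ by
\[
H_t=H_0,\qquad\sigma_t^2=\sigma_0^2\big(1+rp(-nt)\big).
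\]
Its H\"older constant is $\OO(re^{J^4}n^\eta)=o(1)$, so $\theta'\in\Theta_\eta$. By \eqref{eq:spec}, $f_{\theta'}=F_{H_0}+r\int_0^1p(x)u_x\,dx$. Thus $\TV(P_\theta,P_{\theta'})\le C\sqrt n(r^2+rJ^{-\delta})\le\frac12$ for small $c_0$, while the values of $\HH(1)$ differ by $r$.

For $\eta=\frac12$, take $J=\lfloor(\log\log n)^{1/5}\rfloor$, choose $r$ and $p$ accordingly, and define $\theta'$ by
\[
H_t=H_0-\frac{\log(1+rp(-nt))}{2\log n},\qquad\sigma_t=\sigma_0.
\]
Now $h-H_0$ has $C^1$ norm $\OO(re^{J^4}/\log n)=o(n^{-1/2})$, so $\theta'\in\Theta_{1/2}$. As before, $e^{\ell(-x)-\ell_0}=1+rp(x)$. By \eqref{eq:Phi} and Cauchy's estimate, the previous formula for $f_{\theta'}$ holds up to $o(n^{-1/2})$ in $\|\cdot\|_*$. Hence again $\TV\le\frac12$, and the values of $\HH(1)$ differ by $r(1+o(1))$.

\underline{Step (iii): Two parameters for $\eta<\frac14$.} Let $M=\lceil\log n\rceil$ and
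\[
\varphi(x)=\sum_{j=M}^{2M}\binom{2M}j\sin^{2j}(\pi x)\cos^{4M-2j}(\pi x).
\]
This is an even, $1$-periodic trigonometric polynomial of degree at most $2M$. As a binomial tail probability, it satisfies $0\le\varphi\le1$ on $\R$, and $\varphi\ge\frac12$ on $[\frac14,\frac34]$. Bernstein's inequality gives $|\varphi'|\le4\pi M$. For complex $x$, we have $|\varphi(x)|\le\cosh(2\pi\im x)^{2M}$. There is also an absolute $x_0\in(0,\frac14)$ such that $|\varphi(x)|\le|4\sin\pi x|^{2M}\le1/n$ within distance $2x_0$ of $\Z$.

Fix $y_0\in(0,x_0]$, independent of $n$, such that $\cosh(2\pi y_0)^{2M}\le n^{\eta/2}$. Put $\nu=\lceil3M/y_0\rceil$ and $\epsilon=c_0(n\nu)^{-\eta}$. Writing $b=\epsilon\varphi(x)$ and $\phi=2\pi\nu x$, define $\theta^\pm$ by
\[
\sigma_{x/n}^2=\sigma_0^2(1+b\cos\phi),\qquad H^\pm_{x/n}=H_0\pm b\cos(\phi+b\sin\phi).
\]
These functions have amplitude $\OO(\epsilon)$ and Lipschitz constant $\OO(\epsilon n\nu)$, so $\theta^\pm\in\Theta_\eta$ for small $c_0$. As $\nu>2M$, orthogonality gives
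\[
\HH^+(1)-\HH^-(1)=2\int_0^1\big(b\cos\phi-b^2\sin^2\phi\big)dx+\OO(\epsilon^3)=-\epsilon^2\int_0^1\varphi^2\,dx+\OO(\epsilon^3).
\]
This is at least $c(n\log n)^{-2\eta}$ in modulus.

\underline{Step (iv): The two laws are close.} For $\re x>0$, $|x|\le2$ and $|z-H_0|\le1/\log n$, consider the holomorphic function
\[
T(x,z)=\frac{n^{-2(z-H_0)}}{2\pi}\int_{-\pi}^\pi|\hat a(\lambda)|^2\,\Phi(\lambda,x,z)\Phi(-\lambda,x,z)\,d\lambda.
\]
We claim that $|T(x,z)|\le C\omega(x)Q_0(a)$. For any fixed $A$, the range $|\lambda|\ge n^{-A}$ is covered by \eqref{eq:Phi}, since $|\lambda|^{-2/\log n}\le e^{2A}$ there. On the remaining range, use $|\hat a(\lambda)|^2\le\lambda^2n^3\sum_ja_j^2\le C\lambda^2n^3Q_0(a)$, and take $A$ large. This proves the claim, and Cauchy's estimate gives $|\partial_zT|\le C\omega(x)Q_0(a)\log n$ for $|z-H_0|\le1/(2\log n)$.

Treat $\phi$ as a free variable, keep $b=\epsilon\varphi(x)$, and put
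\[
G^\pm(x,\phi)=(1+b\cos\phi)\,T\big(x,H_0\pm b\cos(\phi+b\sin\phi)\big).
\]
By \eqref{eq:spec} and evenness, $Q_{\theta^\pm}(a)=\int_0^1G^\pm(x,2\pi\nu x)\,dx$. In particular, $Q_{\theta^\pm}=(1+o(1))Q_0$ uniformly in $a$.

Let $G_j(x)$ be the Fourier coefficients of $G^+-G^-$ in $\phi$. For real $x$, the substitution $\psi=\phi+b\sin\phi$ shows that
\[
2\pi G_0(x)=\int_0^{2\pi}\big[T(x,H_0+b\cos\psi)-T(x,H_0-b\cos\psi)\big]\,d\psi=0.
\]
For $|\im x|\le y_0$ we have $|b|\le n^{-\eta/2}$, so $G^\pm$ is holomorphic in both variables for $|\im\phi|\le1$. Therefore
\[
|G_j(x)|\le Ce^{-|j|}\,\epsilon|\varphi(x)|\,\omega(x)Q_0(a)\log n.
\]
In $\int_0^1G_j(x)e^{2\pi\ii j\nu x}dx$, move the segment $[x_0,1-x_0]$ to the height $y_0\operatorname{sign}(j)$. On the moved segment, $|e^{2\pi\ii j\nu x}|\le1/n$. On the rest of the contour, $|\varphi|\le1/n$ and $|e^{2\pi\ii j\nu x}|\le1$. Summing over $j\ne0$, we obtain $|Q_{\theta^+}-Q_{\theta^-}|\le Cn^{-1}Q_{\theta^-}$. By \eqref{eq:TV}, $\TV(P_{\theta^+},P_{\theta^-})\le Cn^{-1/2}$, and Le Cam's method completes the proof.
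\end{proof}

\end{document}
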